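\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\MD}{\textsc{Matching Distance}}
\newcommand{\DST}{\textsc{Directed Steiner Tree}}
\newcommand{\TW}{\textsc{Two-Way Steiner Network}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\cost}{\operatorname{cost}}

\title{Shortest Reconfiguration of Matchings in General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance between two matchings of a graph is the least number of single-edge
moves that turn one into the other through matchings. Bousquet, Hatanaka, Ito and
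M\"uhlenthaler proved that it is NP-hard to approximate within $o(\log n)$. We
raise this bound to $\log^{2-\varepsilon}n$, unless NP has quasi-polynomial Las
Vegas algorithms, and give approximation algorithms for all graphs and all
matchings. If the symmetric difference of the matchings contains $c$ cycles, we
obtain the factor $O(c^\varepsilon)$ in polynomial time and
$O(\log^3c/\log\log c)$ in quasi-polynomial time. On bipartite graphs the problem
has the same approximability as \DST{} up to a constant factor, so under the
assumptions used for that problem the quasi-polynomial threshold is
$\Theta(\log^2c/\log\log c)$. We also answer a question of Bousquet et al.: the
problem is W[1]-hard parameterized by the size of the symmetric difference, even
on subcubic graphs that are one edge away from being bipartite.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one solution of a combinatorial problem has to be
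turned into another by small steps, with every intermediate object again a
solution; see~\cite{Nis} for a survey. It is often much harder to find a short
transformation than to decide whether there is one. Matchings are a basic
example. Here the existence of a transformation can be decided in polynomial
time~\cite{Ito}, but a short one must share its detours among the cycles in which
the two matchings differ. We study how well this sharing can be optimized.

\paragraph*{Reconfiguration of matchings.}
Think of a matching as a set of tokens on edges. A \emph{step} moves one token to
another edge so that the result is a matching; this rule is called Token Jumping.
The step is a \emph{slide} if the old and the new edge share a vertex. The
\emph{distance} $\dist(M_s,M_t)$ is the least length of a sequence of steps from
$M_s$ to $M_t$, and is infinite if no sequence exists.
\begin{quote}
\MD\\
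\textbf{Input:} A graph $G$ on $n$ vertices and matchings $M_s,M_t$ of equal size.\\
\textbf{Task:} Find a shortest sequence of steps from $M_s$ to $M_t$.
\end{quote}
Throughout, $d:=|M_s\sd M_t|$, and $c\le d/4$ is the number of cycles in
$M_s\sd M_t$. We compare \MD{} with the following problem.
\begin{quote}
\DST\\
\textbf{Input:} A digraph with non-negative arc weights, a root $r$, and $k$ terminals.\\
\textbf{Task:} Find a lightest arc set containing a path from $r$ to each terminal.
\end{quote}

\paragraph*{Related results.}
The closest work is that of Bousquet, Hatanaka, Ito and
M\"uhlenthaler~\cite{BHIM}. Their main theorem says that \MD{} is polynomial if
one of the matchings is not inclusion-wise maximal, and otherwise has no
polynomial-time $o(\log n)$-approximation unless $\mathrm P=\mathrm{NP}$. By a
reduction to \DST{} they solve bipartite instances in time $2^dn^{O(1)}$, and
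approximate them within $d^\varepsilon$ if the matchings are maximum. They ask
whether the problem is fixed-parameter tractable (FPT) in $d$ on all graphs.
NP-hardness was also proved by Gupta, Kumar and Misra~\cite{GKM}.

Aichholzer et al.~\cite{Aich} consider matchings that miss exactly one vertex.
They show that finite distances are then $O(n)$, and they ask about
approximability and fixed-parameter tractability. Dorfer~\cite{Dor} extends the
logarithmic lower bound to these matchings. We know of no superlogarithmic lower
bound, and of no non-trivial approximation algorithm for non-bipartite graphs.

We use the following results on \DST{} in digraphs with $N$ vertices. Here
$\varepsilon>0$ is any constant.
\begin{enumerate}[label=(D\arabic*)]
\item There is a polynomial-time $O(k^\varepsilon)$-approximation~\cite{Char}.
\item There is an $O(\log^2k/\log\log k)$-approximation that runs in time
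$N^{\operatorname{polylog}k}$~\cite{GLL,GN}.
\item There is no quasi-polynomial-time $\log^{2-\varepsilon}N$-approximation
unless $\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{\operatorname{polylog}n})$~\cite{HK}.
\item There is no quasi-polynomial-time $o(\log^2k/\log\log k)$-approximation
unless the Projection Games Conjecture fails or
$\mathrm{NP}\subseteq\bigcap_{\delta>0}\mathrm{ZPTIME}(2^{n^\delta})$~\cite{GLL}.
\end{enumerate}

\paragraph*{Our results.}
Our main theorem shows that, in quasi-polynomial time, the approximability of
\MD{} is polylogarithmic with an exponent between two and three. In
approximation factors, $c$ and $k$ are to be read as at least $16$.

\begin{theorem}\label{thm:main}
Let $\varepsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item On arbitrary graphs and matchings, \MD{} has a polynomial-time
$O(c^\varepsilon)$-approximation, and an $O(\log^3c/\log\log c)$-approximation
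that runs in time $n^{\operatorname{polylog}c}$.
\item Unless $\mathrm{NP}\subseteq\mathrm{ZPTIME}(n^{\operatorname{polylog}n})$,
it has no $\log^{2-\varepsilon}n$-approximation in polynomial or quasi-polynomial
time. This holds even on bipartite graphs of maximum degree three, with matchings
that miss exactly one vertex.
\end{enumerate}
\end{theorem}

For bipartite graphs the answer is tight.

\begin{theorem}\label{thm:bip}
Let $\rho\ge1$ be a non-decreasing function. \MD{} on bipartite graphs has a
polynomial-time $O(\rho(c))$-approximation if and only if \DST{} has a
polynomial-time $O(\rho(k))$-approximation. The same holds for quasi-polynomial
time. In particular, the factor $O(\log^2c/\log\log c)$ is attainable in
quasi-polynomial time, and it is optimal under the assumptions of~(D4).
\end{theorem}

Our last result answers the question from~\cite{BHIM} in the negative, unless
$\mathrm{FPT}=\mathrm{W}[1]$.

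\begin{theorem}\label{thm:w1}
Deciding whether $\dist(M_s,M_t)\le\ell$ is $\mathrm W[1]$-hard parameterized by
$d$. This holds even if $G$ has maximum degree three, $G$ becomes bipartite after
deleting one edge, and the matchings miss exactly one vertex.
\end{theorem}

Between maximum matchings every step is a slide, so the lower bounds also apply
to Token Sliding. Passing to line graphs, they apply to shortest reconfiguration
of independent sets in claw-free graphs, for which an FPT algorithm was suggested
as a possibility in~\cite{BHIM}.

Theorem~\ref{thm:main} is not tight. On non-bipartite graphs our reduction to
\DST{} loses a factor $O(\log c)$, and we do not know whether this is necessary.
Also, its lower bound needs a stronger assumption than
$\mathrm P\ne\mathrm{NP}$. We leave open whether the exact problem is polynomial
for each fixed $d$.

\paragraph*{Notation.}
Let $M$ be a matching. A vertex not covered by $M$ is \emph{$M$-free}. If $v$ is
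covered, $\bar v$ denotes its partner. An \emph{$M$-path} from $u_0$ to $u_p$ is
a simple path of the form
\[
u_0,\ \bar u_1,u_1,\ \bar u_2,u_2,\ \dots,\ \bar u_p,u_p\qquad(p\ge0).
\]
Its first vertex need not be free. The \emph{cost} of a path is its number of
$M$-edges. We use two standard operations~\cite{Ito,Aich}.
\begin{itemize}
\item If $P$ is an $M$-path of cost $p$ from a free vertex, then $p$ slides turn
$M$ into $M\sd E(P)$. This \emph{moves the free vertex} to the other end of $P$.
\item If a free vertex $y$ is adjacent to a vertex $z$ of an alternating cycle
$C$ with $q$ matching edges, then $q+1$ slides turn $M$ into $M\sd E(C)$. We slide
the token at $z$ to $yz$, slide the other $q-1$ tokens along $C$, and slide the
first token back into $C$. This \emph{flips} $C$.
\end{itemize}

Section~\ref{sec:hard} contains the lower bounds. Section~\ref{sec:forest}
determines the distance up to a constant factor and completes the proof of
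Theorem~\ref{thm:bip}. Section~\ref{sec:general} gives the algorithms for general
graphs. The proof of the lemma marked $(\ast)$ is in the appendix.

\section{Hardness of \MD}\label{sec:hard}

All our lower bounds come from one reduction, which starts from a common
generalization of \DST{} and \textsc{Strongly Connected Steiner Subgraph}.
\begin{quote}
\TW\\
\textbf{Input:} A digraph $D$ with arc weights $\omega(a)\in\mathbb Z_{\ge0}$, a
root $r$, and sets $K^+,K^-\subseteq V(D)-r$ of terminals.\\
\textbf{Task:} Find a lightest arc set containing a path from $r$ to each
$t\in K^+$ and a path from each $t\in K^-$ to $r$.
\end{quote}
Let $k:=|K^+|+|K^-|\ge1$, and let $\opt$ be the optimal weight.

\begin{lemma}\label{lem:red}
From a feasible instance of \TW{} we can construct, in time polynomial in its
size and total weight, an instance $(G,M_s,M_t)$ and an integer $\lambda\ge1$
with the following properties.
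\begin{enumerate}[label=(\alph*)]
\item $G$ has maximum degree three, both matchings miss exactly one vertex, and
$M_s\sd M_t$ consists of $k$ cycles of length four. If $K^-=\emptyset$ then $G$
is bipartite. Otherwise it becomes bipartite after deleting one edge.
\item $\dist(M_s,M_t)\le2\lambda\opt+\lambda$.
\item A sequence of length $\ell$ from $M_s$ to $M_t$ yields in polynomial time a
solution of weight at most $\ell/(2\lambda)$.
\end{enumerate}
\end{lemma}

\subsection{The Construction}

The free vertex will travel through a copy of $D$. A triangle at the root lets it
travel either along the arcs or against them. Each weighted arc becomes a switch
that is expensive to open and, once open, cheap to cross in both ways. As
in~\cite{BHIM}, pendant 4-cycles force visits to the terminals.

First replace each vertex $v$ of $D$ by a directed path of weight zero. The path
has one vertex receiving each arc into $v$, then a vertex that keeps the name
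$v$, and then one vertex emitting each arc out of $v$. This does not change the
problem. Now all in- and out-degrees are at most two, and those of the root and
the terminals are at most one. Let $m$ be the resulting number of arcs, and put
$\lambda:=(2m+k)(4m+5)$.

Next replace each arc $a=uv$ with $\omega(a)>0$ by a \emph{switch}. It consists
of a directed cycle $S_a$ on $\lambda\omega(a)$ new vertices, with a
distinguished arc $z_ay_a$, and of the arcs $uy_a$ and $z_av$. A directed path
from $u$ to $v$ through the switch visits every vertex of $S_a$. Call the new
digraph $D'$.

The graph $G$ has an edge $v^-v^+$ for each vertex $v$ of $D'$, and an edge
$u^+v^-$ for each arc $uv$ of $D'$. A further vertex $x$ is adjacent to $r^-$,
and also to $r^+$ if $K^-\ne\emptyset$. For each $t\in K^+$ we join a new 4-cycle
to $t^+$ by one edge, and for each $t\in K^-$ we join one to $t^-$. Both $M_s$
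and $M_t$ contain all edges $v^-v^+$, and they contain opposite perfect matchings
of each 4-cycle. Property~(a) is immediate; the edge to delete is $xr^+$.

\subsection{Proof of Lemma~\ref{lem:red}}

A path from $x$ that enters one of the pendant 4-cycles cannot leave it. Every
other non-trivial $M_s$-path from $x$ has one of the forms
\[
x,r^-,r^+,v_1^-,v_1^+,\dots,v_p^-,v_p^+
\qquad\text{or}\qquad
x,r^+,r^-,v_1^+,v_1^-,\dots,v_p^+,v_p^- .
\]
In the first case $r,v_1,\dots,v_p$ is a directed path in $D'$, and in the second
case $v_p,\dots,v_1,r$ is one.

\emph{Proof of (c).} Let $t\in K^+$, and consider the first step that removes an
edge of its 4-cycle. The new edge joins an end of the removed edge to the only
free vertex. That vertex is not on the 4-cycle, so it is $t^+$. Just before this
step, the symmetric difference of $M_s$ and the current matching therefore
contains an $M_s$-path from $x$ to $t^+$. It gives a path from $r$ to $t$ in $D$.
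In the same way each $t\in K^-$ gives a path from $t$ to $r$. The union $A$ of
these paths is a solution.

Let $a=uv\in A$ have positive weight. At some moment all $\lambda\omega(a)$ edges
$w^-w^+$ with $w\in S_a$ are absent. They belong to $M_t$, so each is added in a
later step. At the same moment $\lambda\omega(a)$ edges outside $M_s$ are
present, namely $u^+y_a^-$ and the edges for the arcs of $S_a$ other than
$z_ay_a$. Each of them was added in an earlier step. These edges are distinct for
distinct arcs $a$, and a step adds only one edge. Hence
$\ell\ge2\lambda\omega(A)$.

\emph{Proof of (b).} The cycle $S_a$ corresponds to an alternating cycle of $G$
with $\lambda\omega(a)$ matching edges. We \emph{open} the switch of $a=uv$ by
flipping this cycle, which is possible when $u^+$ or $v^-$ is free. Afterwards
$y_a^-z_a^+$ is a matching edge. Two slides then move the free vertex from $u^+$
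to $v^+$, or from $v^-$ to $u^-$.

In an optimal solution, fix a path for each of the $k$ requirements. We proceed
in three phases.
\begin{enumerate}
\item Scan each path, beginning at its end $r$. On meeting a closed switch, move
the free vertex from $x$ to the switch along the scanned part, open the switch,
and move the free vertex back. Each trip takes at most $2m+1$ slides, so this
costs at most $\lambda\omega(a)+4m+3$ slides for the arc $a$.
\item For each path, move the free vertex to the terminal, flip its 4-cycle, and
move the free vertex back. This costs at most $4m+5$ slides per path.
\item Undo the first phase, which did not involve the pendant 4-cycles.
\end{enumerate}
We reach $M_t$ after at most
$2\lambda\opt+2m(4m+3)+k(4m+5)\le2\lambda\opt+\lambda$ steps. \qed

\subsection{Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:w1}}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
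Take a feasible instance of \DST{} with $m$ arcs. We may assume that its optimum
is positive. Guess the largest weight $B$ in an optimal solution, delete all
heavier arcs, and replace each weight $\omega(a)$ by
$\lceil m\omega(a)/B\rceil$. This loses a factor of at most two and makes the
weights polynomial. Apply Lemma~\ref{lem:red} with $K^-=\emptyset$. The graph $G$
is bipartite, has polynomial size, and $c=k$. Since $\opt\ge1$, a
$\rho$-approximate sequence gives a solution of weight at most
$\rho(\opt+\frac12)\le\frac32\rho\opt$. So a $\rho$-approximation for \MD{} on
these graphs gives a $3\rho$-approximation for \DST. Now apply (D3) with
$\varepsilon/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:w1}]
We reduce from \textsc{Multicolored Clique}, which is W[1]-hard parameterized by
the number $p$ of colors~\cite{FHRV}. The first step adapts the reduction of Guo,
Niedermeier and Such\'y~\cite{GNS} for \textsc{Strongly Connected Steiner
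Subgraph}. Let $V_1,\dots,V_p$ be the color classes, and let $E_{ij}$ be the set
of edges between $V_i$ and $V_j$ for $i<j$. Call these $q:=p+\binom p2$ sets the
\emph{classes}; we may assume that none is empty.

For each member $z$ of a class create an arc $z'z''$ of weight one. All other
arcs have weight zero and are as follows.
\begin{itemize}
\item For each vertex $v$ there are arcs $rv'$ and $v''r$.
\item For each edge $e=uv$ with $u\in V_i$, $v\in V_j$ and $i<j$, there are arcs
$u''e'$ and $e''v'$.
\item For each class $Y$ there are terminals $t_Y^+\in K^+$ and $t_Y^-\in K^-$,
with arcs $z''t_Y^+$ and $t_Y^-z'$ for all $z\in Y$.
\end{itemize}
The vertices and edges of a multicolored clique give a solution of weight $q$.
Conversely, every solution contains a unit arc in each class, so a solution of
weight at most $q$ selects exactly one member of each class. Let $e=uv$ be
selected in $E_{ij}$. The path from $r$ to $t^+_{E_{ij}}$ enters $e'$ from $u''$,
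so $u$ is selected. The path from $t^-_{E_{ij}}$ to $r$ leaves $e''$ towards
$v'$, so $v$ is selected. Thus the selected vertices form a clique.

By Lemma~\ref{lem:red}, $\opt\le q$ if and only if
$\dist(M_s,M_t)\le2\lambda q+\lambda$. Finally, $d=8q$ depends only on $p$.
\end{proof}

\section{Distance of Matchings and Regular Forests}\label{sec:forest}

From now on let $M:=M_s$, let $X$ be the set of $M$-free vertices, and let
$\mathcal C$ be the set of cycles of $M_s\sd M_t$. We show that, up to a constant
factor, the distance is the optimum of a Steiner-type problem.

A \emph{regular tree} is a rooted tree $T$ whose nodes are distinct vertices of
$G$, such that for every path $u_0,\dots,u_p$ of $T$ starting at the root, the
sequence
\[
P_T(u_p):=u_0,\bar u_1,u_1,\dots,\bar u_p,u_p
\]
is an $M$-path. The name follows the regular paths of skew-symmetric
graphs~\cite{GK}. Both $z$ and $\bar z$ may be nodes, but only in different
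branches. A \emph{regular forest} is a union of node-disjoint regular trees with
roots in $X$. We write $\|T\|$ for the number of edges of a tree or forest.
Define
\begin{align*}
\tau&:=\min\{\|T\| : T\text{ is a regular forest with a node on each }C\in\mathcal C\},\\
\alpha&:=\min\{\cost(P): P\text{ is an $M$-augmenting path}\},
\end{align*}
where $\min\emptyset=\infty$. For $F\subseteq M$ let $G_F:=G[X\cup V(F)]$. We
call $F$ \emph{feasible} if $G_F$ contains an $M$-augmenting path, or contains an
$M$-path from $X$ to each cycle of $\mathcal C$.

\begin{lemma}[$\ast$]\label{lem:forest}
If $G_F$ has no $M$-augmenting path, then we can find in polynomial time a
regular forest in $G_F$ whose nodes are all the ends of $M$-paths from $X$ in
$G_F$. It has at most $2|F|$ edges.
\end{lemma}

We also need the positive part of the main theorem of Bousquet et al.

\begin{fact}[{\cite[Section 2]{BHIM}}]\label{fact:nonmax}
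If $N,N'$ are matchings of equal size and $N$ is not inclusion-wise maximal, then
a sequence from $N$ to $N'$ of length at most $|N\sd N'|/2+1$ can be found in
polynomial time.
\end{fact}

Part (a) of the next lemma traverses a tree depth first, as in~\cite{BHIM,Aich}.

\begin{lemma}\label{lem:dist}
\begin{enumerate}[label=(\alph*)]
\item From a feasible set $F$ we can compute in polynomial time a sequence from
$M_s$ to $M_t$ of length at most $4|F|+2d$.
\item $\dist(M_s,M_t)\ge d/2$ and $\dist(M_s,M_t)\ge\min\{\alpha,\tau\}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $d\ge2$. Given an augmenting path of cost $a$, we reach a
non-maximal matching $N$ by $a$ slides, and $|N\sd M_t|\le d+2a$. By
Fact~\ref{fact:nonmax} we get a sequence of length at most $2a+d/2+1$. This
suffices if $G_F$ contains an augmenting path, as then $a\le|F|$. It also
suffices if a component of $M_s\sd M_t$ is a path of odd length. Indeed, since
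$|M_s|=|M_t|$, some component is then an augmenting path, and $a\le d/2$.

Otherwise, take the forest $T$ from Lemma~\ref{lem:forest}. It has a node on each
$C\in\mathcal C$. Traverse its trees depth first, one after the other, moving the
free vertex by one slide whenever we go down or up an edge. At the node $y$ the
matching is $M\sd E(P_T(y))$. The traversal takes at most $4|F|$ slides and ends
in $M$.

For $C\in\mathcal C$, consider the last time we go up from a node $z\in V(C)$,
and let $y$ be the parent of $z$. No ancestor of $z$ lies on $C$, and no node on
$C$ is visited later. As $V(C)$ is a union of $M$-edges, neither $P_T(y)$ nor any
later path of the traversal meets $C$. The free vertex $y$ is adjacent to
$\bar z\in V(C)$. So we can flip $C$ at this moment without affecting the rest of
the traversal. At the end we slide along the even paths of $M_s\sd M_t$. The
flips and these slides take $d/2+c\le d$ steps.

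(b) The first bound is clear. Take a sequence of length $\ell$, and let $F$ be
the set of edges of $M$ that it removes at some time, so $|F|\le\ell$. Each
matching in the sequence consists of $M\setminus F$ and a matching of $G_F$ of
size $|F|$. If $G_F$ has an $M$-augmenting path, then $\alpha\le\ell$.

Otherwise all these matchings are maximum in $G_F$. Every step is then a slide,
since a new edge disjoint from the old one would enlarge the matching. Let
$C\in\mathcal C$. Some step removes an $M$-edge of $C$, and so leaves a vertex
$z\in V(C)$ free in the next matching $N$. The component of $M\sd N$ containing
$z$ is a path in $G_F$. It has even length, because both matchings are maximum in
$G_F$. Hence it is an $M$-path from $X$ to $z$. Lemma~\ref{lem:forest} now gives
$\tau\le2\ell$.
\end{proof}

Shortest alternating paths can be found in polynomial time. To be precise, let
$U$ be a union of $M$-edges and let $y,y'\notin U$ be distinct. We look for a
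cheapest alternating path from $y$ to $y'$ whose interior lies in $U$ and whose
end edges are not in $M$. Compute a minimum-weight perfect matching of
$G[U\cup\{y,y'\}]$, with weight $0$ on $M$ and $1$ elsewhere, omitting $yy'$ if
it is in $M$. Its symmetric difference with the $M$-edges in $U$ is the desired
path. This yields $\alpha$, as well as all cheapest paths used in
Section~\ref{sec:general}.

\begin{corollary}\label{cor:tau}
An algorithm that finds a feasible set of size at most $\rho\tau$ whenever
$\tau<\infty$, where $\rho\ge1$, gives an $(8\rho+4)$-approximation for \MD{}
with polynomial overhead.
\end{corollary}

\begin{proof}
The $M$-edges of a cheapest augmenting path also form a feasible set. Apply
Lemma~\ref{lem:dist}(a) to the smaller of the two sets, and compare with
Lemma~\ref{lem:dist}(b). If neither set exists, the distance is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
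One direction was shown in Section~\ref{sec:lower}. For the other, let $G$ be
bipartite. We use a simplified form of the digraph from~\cite{BHIM}. Its vertices
are those of $G$, a root $r$, and a terminal $t_C$ for each $C\in\mathcal C$. It
has arcs of weight zero from $r$ to $X$ and from $V(C)$ to $t_C$. It has an arc
$yz$ of weight one whenever $z$ is matched and $y\bar z\in E(G)\setminus M$.

The vertices of $G$ on a directed path all lie on one side of the bipartition,
and their partners lie on the other. So every directed path from $X$ inside
$V(G)$ gives an $M$-path. Steiner arborescences therefore correspond to regular
forests with a node on each cycle, and the optimum is $\tau$. The $M$-edges at
the non-root nodes of such a forest form a feasible set. Apply
Corollary~\ref{cor:tau}. The last assertion follows from (D2) and (D4).
\end{proof}

\section{Approximation in General Graphs}\label{sec:general}

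In a non-bipartite graph, a directed path in the digraph above may contain both
$z$ and $\bar z$, and then it need not correspond to any sequence of steps. The
aim of this section is a reduction that avoids this.

\begin{lemma}\label{lem:dst}
Let $c\ge1$, let $b\ge2$ be an integer, and let $h:=\lceil\log_bc\rceil$. In time
$n^{O(h+1)}$ we can construct an instance of \DST{} with $c$ terminals and
optimum at most $(4bh+1)\tau$, such that every solution of weight $\gamma$ yields
a feasible set of size at most $\gamma$.
\end{lemma}

We split an optimal forest recursively at separator nodes, as is usual for
\DST~\cite{Char,GLL}. We buy a cheapest path $Q$ to a separator and forbid its
vertices to all deeper levels, which rules out conflicts. The path $Q$ cuts the
optimal tree into pieces. The difficulty is that a piece may begin at a vertex of
$Q$ that cannot be freed by sliding along $Q$. Such vertices have to be put into
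blossoms in the sense of Edmonds~\cite{Edm}. We show that suitable blossoms can
be computed from $Q$ without knowing the tree, and that their total cost is
linear in the size of the tree.

\subsection{Links and Blocks}

A \emph{position} is a pair $(Z,u)$, where $Z$ is the union of $X$ and some
$M$-edges, and $u\in Z$. An $M$-path from $u$ \emph{avoids} $Z$ if $u$ is its
only vertex in $Z$. A regular tree $T$ with root $u$ avoids $Z$ if all paths
$P_T(z)$ do.

In this subsection we fix a position $(Z,u)$ and an $M$-path
$Q=q_0,q_1,\dots,q_{2p}$ from $u=q_0$ that avoids $Z$. Put $Z':=Z\cup V(Q)$, and
write $Q[i,j]$ for the subpath from $q_i$ to $q_j$.

A \emph{link} is an alternating path with two distinct ends on $Q$, whose end
edges are not in $M$ and whose interior is disjoint from $Z'$. The interior of a
link is a union of $M$-edges. For even indices $i\le j$ define $f(i,i):=0$ and,
if $i<j$,
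\begin{equation}\label{eq:f}
f(i,j):=\min\bigl\{f(i,i')+f(j',j)+\cost(L)\bigr\}.
\end{equation}
The minimum is over all even $i',j'$ with $i\le i'<j'\le j$ and all links $L$
from $Q[i,i']$ to $Q[j',j]$. All values can be computed in polynomial time.

We call $Q[i,j]$ a \emph{block} of \emph{price} $f(i,j)$ if this value is finite.
Unfolding an optimal choice in~\eqref{eq:f} gives a set of links, which may
intersect one another. Let $W(i,j)$ consist of the vertices of these links and of
$Q[i,j]$. It meets $Z'$ exactly in $Q[i,j]$, and it contains at most $f(i,j)$
edges of $M$ outside $Q$.

A vertex set $W$ is \emph{critical at} $a\in W$ if $W-a$ is a union of $M$-edges
and $G[W]$ contains an $M$-path from $a$ to each vertex of $W$.

\begin{lemma}\label{lem:exit}
Let $W$ be critical at $a$. Let $R$ be an $M$-path from a vertex of $W$ to $y$
that does not contain $a$, except possibly as its first vertex. Then
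$G[W\cup V(R)]$ contains an $M$-path from $a$ to $y$.
\end{lemma}

\begin{proof}
Let $z$ be the last vertex of $R$ in $W$. If $z$ is not the first vertex of $R$,
then $z\ne a$, so $\bar z\in W$ and $\bar z$ precedes $z$ on $R$. In either case
the part of $R$ from $z$ to $y$ is an $M$-path that meets $W$ only in $z$. Append
it to an $M$-path from $a$ to $z$ in $G[W]$.
\end{proof}

This gives two ways to enlarge a set $W$ that is critical at $a$.
\begin{enumerate}[label=(C\arabic*)]
\item Let $P$ be an alternating path whose ends lie in $W$ and may coincide,
whose end edges are not in $M$, and whose interior does not contain $a$. Then
$W\cup V(P)$ is critical at $a$. Indeed, each interior vertex is the end of an
$M$-path that runs along $P$ from one of the ends of $P$.
\item If $W'$ is critical at a vertex of $W$ and $a\notin W'$, then $W\cup W'$ is
critical at $a$.
\end{enumerate}

The next lemma says that, after paying for a block, we may start afresh at any of
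its vertices.

\begin{lemma}\label{lem:sound}
Let $Q[i,j]$ be a block, and let $R$ be an $M$-path from a vertex of $Q[i,j]$ to
$y$ that avoids $Z'$. Then there is an $M$-path from $u$ to $y$ that avoids $Z$
and lies in $V(Q)\cup W(i,j)\cup V(R)$.
\end{lemma}

\begin{proof}
We first show by induction on $j-i$ that $W(i,j)$ is critical at $q_i$. This is
trivial for $i=j$. Otherwise let $i',j',L$ be the choice made in~\eqref{eq:f}.
Then $W_1:=W(i,i')$ is critical at $q_i$, and $W_2:=W(j',j)$ is critical at
$q_{j'}$. Let $s$ be the end of $L$ in $Q[i,i']$, and let $z$ be the first vertex
of $L$ in $W_2$ when we start from $s$. The link enters $z$ by an edge outside
$M$: either $z$ is its other end, or $z$ is an interior vertex and
$\bar z\in W_2$.

Let $P$ consist of $Q[i',j']$, then an $M$-path from $q_{j'}$ to $z$ in $G[W_2]$,
and then the part of $L$ from $z$ back to $s$. These three parts meet only where
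they are joined, except that $s=q_{i'}$ is possible. So $P$ satisfies the
hypothesis of (C1) for $W_1$. We add $P$ to $W_1$ by (C1), then $W_2$ by (C2),
and then $L$ by (C1). The resulting set is $W(i,j)$.

Lemma~\ref{lem:exit} now gives an $M$-path from $q_i$ to $y$ in
$W(i,j)\cup V(R)$. This set meets $Z'$ only in $Q[i,j]$. Prepending $Q[0,i]$
gives the required path.
\end{proof}

The following bound is the main point of the reduction.

\begin{lemma}\label{lem:cover}
Let $T$ be a regular tree with root $u$ that avoids $Z$. Then there are disjoint
blocks of total price at most $3\|T\|$ that contain all nodes of $T$ lying on $Q$.
\end{lemma}

\begin{proof}
Let $U$ consist of the non-root nodes of $T$ and their partners. It is a union of
at most $\|T\|$ edges of $M$. In this proof we consider only links with interior
in $U$.

A set $Y\subseteq V(Q)$ is \emph{closed} under a link if, whenever $Y$ contains
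both ends of the link, it contains the subpath of $Q$ between them. For a set
$\mathcal L$ of links, let $\cl(\mathcal L)$ be the smallest set that contains
$q_0,q_2,\dots,q_{2p}$ and is closed under all links of $\mathcal L$. The
\emph{intervals} of a set are the maximal subpaths of $Q$ that it contains.

We can generate $\cl(\mathcal L)$ from $\{q_0,q_2,\dots,q_{2p}\}$ by repeatedly
\emph{applying} a link whose ends lie in two different intervals. This merges the
two intervals and everything between them, and no link is applied twice.
By~\eqref{eq:f}, the intervals are blocks at all times, and their total price is
at most the total cost of the links applied so far.

Let $Y^*$ be the closure of the set of all links. Let $\mathcal L$ be a set of
links of minimum cardinality with $\cl(\mathcal L)=Y^*$. It suffices to prove the
following two claims, since the second bounds the total cost of $\mathcal L$ by
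$3\|T\|$.

\begin{claim}
Every node of $T$ on $Q$ belongs to $Y^*$.
\end{claim}

Let $P=u_0,\bar u_1,u_1,\dots$ be one of the paths $P_T(\cdot)$. For $l\ge1$, the
vertex $u_l$ lies on $Q$ if and only if $\bar u_l$ does. We show by induction
that each $u_l$ on $Q$ lies in an interval of $Y^*$ whose first vertex is among
$u_0,\dots,u_l$. This holds for $u_0=q_0$.

Suppose that it holds for $u_l$, with interval $B$, and let $l'>l$ be the next
index with $u_{l'}$ on $Q$. The part of $P$ from $u_l$ to $\bar u_{l'}$ is a
link. If $\bar u_{l'}\notin Y^*$, then $\bar u_{l'}=q_i$ for an odd $i$, and
$u_{l'}=q_{i+1}$ is the first vertex of an interval. If $\bar u_{l'}\in Y^*$,
then $\bar u_{l'}\in B$ because $Y^*$ is closed. It is not the first vertex of
$B$, since $P$ has visited that vertex already. The other vertices of $B$ form a
union of $M$-edges, so $u_{l'}\in B$. This proves the claim.

\begin{claim}
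No vertex lies in the interior of four links of $\mathcal L$.
\end{claim}

Suppose that $L_1,\dots,L_4\in\mathcal L$ have a common interior vertex. By
minimality, all four are applied when $Y^*$ is generated from $\mathcal L$. Say
that $L_1$ is applied first among them. Put
$\mathcal L_0:=\mathcal L\setminus\{L_2,L_3,L_4\}$ and $Y_0:=\cl(\mathcal L_0)$.
Then both ends of $L_1$ lie in one interval $B_0$ of $Y_0$.

Let $s$ be an end of $L_2$, $L_3$ or $L_4$ that is not an end of $L_1$. Follow
its link from $s$ to the first interior vertex of $L_1$. This vertex is entered
by an edge outside $M$. Continue along $L_1$, beginning with the matching edge at
that vertex. The result is a link from $s$ to an end of $L_1$.

Among the ends of $L_2,L_3,L_4$ that lie in $Y_0$, take the first and the last
along $Q$, if there are any. For each of these two that is not an end of $L_1$,
add the link just constructed to $\mathcal L_0$. We obtain a set $\mathcal L'$
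with $|\mathcal L'|<|\mathcal L|$. Let $Y':=\cl(\mathcal L')$, and let $B'$ be
the interval of $Y'$ containing $B_0$. Then $B'$ contains the two chosen ends,
and hence all ends of $L_2,L_3,L_4$ that lie in $Y_0$.

We check that $Y_0\cup B'$ is closed under $\mathcal L'$. Take a link of
$\mathcal L'$ with both ends in this set. If one end is in $B'$, then the subpath
between the ends lies in $Y'$, and hence in $B'$. Otherwise the link belongs to
$\mathcal L_0$ and has both ends in $Y_0$, so the subpath lies in $Y_0$.
Therefore $Y'=Y_0\cup B'$.

It follows that every end of $L_2,L_3,L_4$ that lies in $Y'$ lies in $B'$. So
$Y'$ is closed under these three links too, and $Y'=Y^*$. This contradicts the
choice of $\mathcal L$.
\end{proof}

\subsection{Reduction to \DST}

The digraph has a root $r$ and a terminal $t_C$ for each $C\in\mathcal C$. Apart
from the terminals it is an out-tree. Some of its vertices are \emph{states}.
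Each state has a level in $\{0,\dots,h\}$ and is labeled with a position. For
each $x\in X$ there is a state $(X,x)$ of level $0$, joined to $r$ by an arc of
weight zero. From a state $\sigma$ with position $(Z,u)$ we continue as follows.
\begin{enumerate}
\item For each $C\in\mathcal C$, take a cheapest $M$-path from $u$ to $V(C)$ that
avoids $Z$, if there is one. Add an arc from $\sigma$ to $t_C$ whose weight is
the cost of this path.
\item If $\sigma$ has level less than $h$, do the following for each vertex $v$
that is the end of an $M$-path from $u$ avoiding $Z$. Fix a cheapest such path
$Q=Q(\sigma,v)$.
\begin{enumerate}
\item Add a child $(\sigma,v)$ of $\sigma$, by an arc of weight $\cost(Q)$.
\item For each block $B$ of $Q$, add a child $(\sigma,v,B)$ of $(\sigma,v)$, by
an arc whose weight is the price of $B$.
\item For each vertex $w$ of $B$, add a child of $(\sigma,v,B)$, by an arc of
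weight zero. This child is a state of the next level with position
$(Z\cup V(Q),w)$.
\end{enumerate}
\end{enumerate}
Each state gives rise to at most $n^4$ states of the next level, so the
construction takes time $n^{O(h+1)}$.

\subsection{Proof of Lemma~\ref{lem:dst}}

Take a solution of weight $\gamma$. For each of its arcs of type 1 or 2(a), put
the $M$-edges of the corresponding path into $F$. For each arc of type 2(b), put
the $M$-edges of the links of the block into $F$. Then $|F|\le\gamma$.

Consider a path from $r$ to $t_C$ in the solution. Its last state $(Z,u)$ comes
with an $M$-path from $u$ to $V(C)$ that avoids $Z$. By Lemma~\ref{lem:sound},
the previous state has such a path as well, and so on up to level $0$. All these
paths lie in $G_F$. We arrive at an $M$-path from $X$ to $V(C)$ in $G_F$, so $F$
is feasible.

To bound the optimum, assume $\tau<\infty$. Take a regular forest with $\tau$
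edges that has a node on each cycle, and \emph{mark} one node on each
$C\in\mathcal C$. Since $c\le b^h$, it suffices to apply the following claim to
each tree of the forest, with $g=h$.

\begin{claim}
Let $0\le g\le h$, and let $\sigma$ be a state of level $h-g$ with position
$(Z,u)$. Let $T$ be a regular tree with root $u$ that avoids $Z$ and has at most
$b^g$ marked non-root nodes. Then arcs of total weight at most $(4bg+1)\|T\|$
connect $\sigma$ to the terminals of all marked nodes of $T$.
\end{claim}

We use induction on $g$. For $g=0$ we take arcs of type 1. The weight is zero for
a marked root, and at most $\|T\|$ for the one other marked node.

Let $g\ge1$. As long as possible, choose a deepest non-root node whose remaining
subtree has more than $b^{g-1}$ marked nodes, and delete that subtree. Fewer than
$b$ nodes are chosen. Together with $u$ they form a set $S$ of at most $b$ nodes,
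and each component of $T-S$ has at most $b^{g-1}$ marked nodes. For $v\in S$, let
$T_v$ consist of $v$ and the components of $T-S$ whose top node is a child of
$v$. The trees $T_v$ partition the nodes of $T$.

Fix $v\in S$ and let $Q:=Q(\sigma,v)$. This path exists and has cost at most
$\|T\|$, because $P_T(v)$ avoids $Z$. We buy the arc to $(\sigma,v)$, and the
arcs to the blocks that Lemma~\ref{lem:cover} provides for $Q$ and the whole tree
$T$. Their total weight is at most $4\|T\|$. For every node $w$ of $T$ on $Q$, we
now reach a state $\sigma_w$ with position $(Z\cup V(Q),w)$ at no further cost.
If $w$ is marked, then an arc of weight zero joins $\sigma_w$ to its terminal.

The other nodes of $T_v$ form the components of $T_v-V(Q)$. Since $v$ lies on
$Q$, the top node of such a component has a parent $w$ in $T_v$, and $w$ lies on
$Q$. The component together with $w$ is a regular tree with root $w$, which we
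call a \emph{piece}. Its non-root nodes lie outside $Z\cup V(Q)$, and so do their
partners. Hence the piece avoids $Z\cup V(Q)$. It has at most $b^{g-1}$ marked
non-root nodes, so the induction hypothesis applies to it at $\sigma_w$.

The pieces, taken over all $v\in S$, are edge-disjoint subtrees of $T$. The total
weight is therefore at most
\[
4b\|T\|+\bigl(4b(g-1)+1\bigr)\|T\|=(4bg+1)\|T\|.
\]
This proves the claim and the lemma. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}

If $c=0$, the empty set is feasible and Lemma~\ref{lem:dist} gives a
constant-factor approximation. So let $c\ge1$. By Lemma~\ref{lem:dst} and
Corollary~\ref{cor:tau}, a $\rho(k)$-approximation for \DST, run on an instance
of size $n^{O(h+1)}$, gives an $O((bh+1)\rho(c))$-approximation for \MD.

For the first algorithm take $b:=\max\{2,\lceil c^{\varepsilon/2}\rceil\}$. Then
$h\le\lceil2/\varepsilon\rceil$, so the instance has polynomial size. Using (D1)
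with $\varepsilon/2$ gives the factor $O(c^\varepsilon)$.

For the second take $b:=2$, so that $h=O(\log c)$. Using (D2) gives the factor
$O(\log^3c/\log\log c)$ in time $n^{\operatorname{polylog}c}$. \qed

\appendix
\section{Proof Omitted from Section~\ref{sec:forest}}

We use the Edmonds--Gallai decomposition in the following form~\cite{LP}. Let $N$
be a maximum matching of a graph $H$, and let $D$ be the set of ends of $N$-paths
that start at $N$-free vertices. Then $D$ can be computed in polynomial time, and
each component $K$ of $H[D]$ is factor-critical. Moreover, $N$ matches all
vertices of $K$ but one inside $K$. The remaining vertex $b_K$ is free or has its
partner outside $D$.

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Apply the decomposition to the maximum matching $F$ of $G_F$. For each component
$K$ we first build a regular tree with root $b_K$ and node set $V(K)$, all of
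whose paths lie in $K$. We follow Lov\'asz's ear decomposition of factor-critical
graphs~\cite{LP}.

Suppose that we have such a tree on a set $W\subsetneq V(K)$, with all its paths
in $W$ and with $W-b_K$ a union of $M$-edges. Initially $W=\{b_K\}$. Choose an
edge $sy$ of $K$ with $s\in W$ and $y\notin W$. The symmetric difference of $M$
and a perfect matching of $K-y$ contains an $M$-path in $K$ from $b_K$ to $y$.
Let $z$ be the last vertex of this path in $W$. As in Lemma~\ref{lem:exit}, the
rest of the path is an $M$-path $z,\bar u_1,u_1,\dots,\bar u_p,u_p$ with $u_p=y$.
Attach the path $u_1,\dots,u_p$ below $z$, and the path
$\bar u_p,\dots,\bar u_1$ below $s$. The new vertices lie outside $W$, so the
tree remains regular. Add them to $W$ and repeat.

It remains to join these trees. Start with the components $K$ for which $b_K$ is
free. While some component is missing, take an $M$-path
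$u_0,\bar u_1,u_1,\dots$ in $G_F$ from $X$ to a missing component. All $u_i$ lie
in $D$. Let $u_i$ be the first of them in a missing component $K$; then $i\ge1$.
The vertex $\bar u_i$ is adjacent to $u_{i-1}$, which lies in another component,
so $\bar u_i\notin V(K)$. Hence $u_i=b_K$. Thus there is a missing component $K$
for which $\bar b_K$ is adjacent to a node of the current forest. Find such a
pair, and attach the tree of $K$ below that node.

The earlier paths of the forest use only vertices of earlier components $K'$ and
the vertices $\bar b_{K'}$. So they are disjoint from $V(K)\cup\{\bar b_K\}$, and
the forest remains regular. In the end its node set is $D$. Its non-root nodes
lie in $V(F)$, so it has at most $2|F|$ edges.
\end{proof}

\end{document}
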